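\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\tsr}{tsr}
\DeclareMathOperator{\Lg}{Lg}
\DeclareMathOperator{\dist}{dist}

\newcommand{\ep}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Cs}{$\mathrm{C}^*$-al\-ge\-bra}

\title{The stable rank of $C(X,A)$ for Banach algebras $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct, for each $n\ge 1$, a uniform algebra $A$ such that $C(X,A)$ has topological stable rank $n+\dim X$ for every non-empty compact Hausdorff space $X$. No Banach algebra has faster growth. It follows that Rieffel's question whether $\tsr(C([0,1]^2,A))\le \tsr(A)+1$ has a negative answer for Banach algebras, and that the stable rank is not subadditive on tensor products of uniform algebras.
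\end{abstract}

\noindent Rieffel associated in \cite{Rie} to each Banach algebra $A$ a number $\tsr(A)$, its topological stable rank, which is modelled on covering dimension. The dimension is counted over the complex numbers: $\tsr(C(X))=\lfloor \dim X/2\rfloor+1$ for every compact Hausdorff space $X$, \cite[Proposition~1.7]{Rie}. Two real parameters should therefore be worth only one unit of stable rank, and \cite[Question~1.8]{Rie} raises the problem of whether
\begin{equation}\label{eq:square}
\tsr\big(C([0,1]^2,A)\big)\le \tsr(A)+1 .
\end{equation}

The problem has mostly been studied for \Cs s. For these, Rieffel proved that one real parameter raises the stable rank by at most one, \cite[Corollary~7.2]{Rie}, and Nagisa, Osaka and Phillips obtained the estimate $\tsr(C(X,A))\le\tsr(A)+\dim X$ in \cite{NOP}. This estimate is valid for all unital Banach algebras (Proposition~\ref{prop:upper}). It allows the stable rank to grow twice as fast as \eqref{eq:square} predicts.

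Our main result, Theorem~\ref{th:main}, says that the estimate is nevertheless exact. For each finite value of $\tsr(A)$ there is a single uniform algebra $A$ for which equality holds for all $X$. In particular, \eqref{eq:square} is false for Banach algebras. It fails already for the algebra $R(M)$ of a suitable compact set $M\subseteq\C^2$. The examples are not self-adjoint, and we make no claim about \eqref{eq:square} for \Cs s. In the commutative case the lack of self-adjointness is unavoidable (Corollary~\ref{cor:hermitian}).

Stolzenberg, \cite{Stol}, produced a polynomial hull without analytic discs by making it avoid a dense family of complex lines. Dales and Feinstein, \cite{DF}, extended this to the zero sets of a dense sequence of polynomials, and so obtained interesting uniform algebras in which the invertible elements are dense. We arrange stable rank one in the same way. The new point is that all these zero sets can be deleted from a ball in $\C^d$ in such a manner that the remainder is still linked with the unit sphere of $\R^d$ (Proposition~\ref{prop:M}). For this we use the Morse theoretic method of Andreotti and Frankel, \cite{AF}.

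We begin with the definitions. All Banach algebras are unital, and they are complex unless otherwise stated. Compact spaces are non-empty and Hausdorff, $\dim$ denotes covering dimension, and $I=[0,1]$. A column $(a_1,\dots,a_n)\in A^n$ belongs to $\Lg_n(A)$ if $\sum_i b_ia_i=1$ for some $b_1,\dots,b_n\in A$. This is an open subset of $A^n$, and $\tsr(A)$ is the infimum of those $n\ge1$ for which it is dense. The same definition applies to real Banach algebras. The set $\Lg_m(A)$ is dense for all $m\ge\tsr(A)$, and the stable rank does not increase on passing to a quotient.

The algebra $C(X,A)$ of continuous functions from $X$ to $A$ carries the supremum norm. An element $f$ of $C(X,A)^n=C(X,A^n)$ lies in $\Lg_n(C(X,A))$ if and only if $f(x)\in\Lg_n(A)$ for all $x\in X$. Indeed, left inverses at finitely many points can be patched together with a partition of unity to give $b_1,\dots,b_n\in C(X,A)$ with $\|\sum_i b_if_i-1\|<1$.

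The proof of the first lemma is Rieffel's division argument from \cite[Theorem~7.1]{Rie}. We include it to make clear that it needs neither an involution nor complex scalars.

\begin{lemma}\label{lm:interval}
If $A$ is a real or complex Banach algebra, then $\tsr(C(I,A))\le\tsr(A)+1$.
\end{lemma}

\begin{proof}
Assume that $n=\tsr(A)$ is finite, and let $W\subseteq C(I,A)^{n+1}$ be open and non-empty. The polynomials form a dense subalgebra $A[t]$ of $C(I,A)$. The group $G$ of invertible $(n+1)\times(n+1)$ matrices over $A[t]$ acts on $C(I,A)^{n+1}$ by homeomorphisms which preserve $\Lg_{n+1}(C(I,A))$. It is therefore enough to show that the open set $GW$ meets $\Lg_{n+1}(C(I,A))$.

Choose $f\in GW\cap A[t]^{n+1}$ with $\sum_i\deg f_i$ as small as possible, where $\deg 0=-1$. Suppose that no $f_i$ is zero. After a permutation, $f_{n+1}$ has the largest degree. Let $a_i$ be the leading coefficient of $f_i$. A small perturbation, which keeps $f$ in $GW$ and does not change the degrees, gives $(a_1,\dots,a_n)\in\Lg_n(A)$. Then $a_{n+1}=\sum_{i\le n}c_ia_i$ for some $c_i\in A$, and replacing $f_{n+1}$ by
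\[
f_{n+1}-\sum_{i\le n}c_i\,t^{\deg f_{n+1}-\deg f_i}f_i
\]
contradicts the choice of $f$. Hence some $f_i$ is zero. If we replace this entry by $\ep\cdot1$ for a small $\ep>0$, we get an element of $GW\cap\Lg_{n+1}(C(I,A))$.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $A$ be a real or complex Banach algebra and let $X$ be a compact space. Then $\tsr(C(X,A))\le\tsr(A)+\dim X$.
\end{proposition}

\begin{proof}
We may assume that $d=\dim X$ and $m=\tsr(A)+d$ are finite. Let $f\in C(X,A^m)$ and $\ep>0$ be given. Take a finite cover of $X$ by open sets on which $f$ varies by less than $\ep$, such that each point lies in at most $d+1$ of the sets. Its nerve $K$ is a finite simplicial complex of dimension at most $d$, and a subordinate partition of unity defines a map $\kappa\colon X\to K$. Let $g\colon K\to A^m$ be affine on each simplex and send each vertex to a value of $f$ on the corresponding open set. Then $\|f-g\circ\kappa\|\le\ep$. So it suffices to show that $\Lg_m(C(K,A))$ is dense.

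Each simplex $\sigma$ of $K$ is homeomorphic to a cube of dimension at most $d$, whence $\tsr(C(\sigma,A))\le m$ by repeated use of Lemma~\ref{lm:interval}. As $\sigma$ is a retract of $K$, the restriction map $C(K,A^m)\to C(\sigma,A^m)$ is surjective, and therefore open. The functions in $C(K,A^m)$ which map $\sigma$ into $\Lg_m(A)$ thus form a dense open set. The intersection of these finitely many sets is $\Lg_m(C(K,A))$.
\end{proof}

\noindent The real case of the proposition shows where not to look for a counterexample to \eqref{eq:square}. An involution is called \emph{hermitian} if all self-adjoint elements have real spectrum.

\begin{corollary}\label{cor:hermitian}
Let $A$ be a commutative Banach algebra with a continuous hermitian involution. Then $\tsr(C(X,A))\le\tsr(A)+\lceil\dim X/2\rceil$ for every compact space $X$.
\end{corollary}

\begin{proof}
The self-adjoint elements form a real Banach algebra $A_h$, on which all characters of $A$ are real. For $a,b\in A_h^n$ we therefore have $a+ib\in\Lg_n(A)$ if and only if $\sum_j(a_j^2+b_j^2)$ is invertible, and this happens if and only if $(a,b)\in\Lg_{2n}(A_h)$. Thus $\tsr(A)=\lceil\tsr(A_h)/2\rceil$. The same formula holds for $C(X,A)$, whose self-adjoint part is $C(X,A_h)$. Now apply Proposition~\ref{prop:upper} to $A_h$.
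\end{proof}

\noindent We turn to the construction. Fix an integer $d\ge1$, let $|\cdot|$ denote the Euclidean norm, and put
\[
B=\{z\in\C^d:|z|\le2\},\qquad D=\{x\in\R^d:|x|\le1\},\qquad S=\{x\in\R^d:|x|=1\},
\]
so that $S\subseteq D\subseteq B$. A continuous map from a compact subset of $\C^d$ into $S$ always extends to a neighbourhood, by Tietze's theorem followed by radial projection.

A compact set $E\subseteq\C^d$ is \emph{polynomially convex} if for each $w\notin E$ there is a polynomial $q$ with $|q(w)|>\max_E|q|$. Closed balls and compact subsets of $\R^d$ have this property, and it is preserved by intersections; see \cite[Chapter~1]{Stout}. The following description of the neighbourhoods of such a set is standard.

\begin{lemma}\label{lm:psi}
Let $E\subseteq\C^d$ be compact and polynomially convex, and let $U$ be an open set containing $E$. Then there are $\eta>0$ and polynomials $q_1,\dots,q_r$ such that the function
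\[
\psi(z)=\eta|z|^2+\sum_{i=1}^r|q_i(z)|^2
\]
satisfies $\psi<1$ on $E$ and $\{\psi\le4\}\subseteq U$. The set $\{\psi\le1\}$ is compact and polynomially convex.
\end{lemma}

\begin{proof}
Choose $R$ such that $E$ lies in the interior of the polydisc $P=\{z:\max_j|z_j|\le R\}$. By compactness there are finitely many polynomials of modulus less than $1$ on $E$ such that, at each point of $P\setminus U$, one of them has modulus greater than $1$. Add $z_1/R,\dots,z_d/R$ to the list. The maximum of the moduli is now a proper continuous function which exceeds $1$ on the closed set $\C^d\setminus U$, so its infimum there exceeds $1$. Let the $q_i$ be sufficiently high powers of the polynomials on the list, and take $\eta$ small.

The set $\{\psi\le1\}$ is bounded, and it is the preimage of a closed ball under the polynomial map $z\mapsto(\eta^{1/2}z,q_1(z),\dots,q_r(z))$. This gives the last claim.
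\end{proof}

\noindent The next lemma is the inductive step. Its first half rests on the fact that a complex hypersurface in $\C^d$, although of real dimension $2d-2$, is built from cells of dimension at most $d-1$. The argument for this comes from \cite{AF}; see \cite{AN} for the relative version for Runge pairs.

\begin{lemma}\label{lm:step}
Let $E\subseteq B$ be compact and polynomially convex, and let $\rho\colon E\to S$ be continuous. Let $p$ be a polynomial on $\C^d$ which has $0$ as a regular value, and put $Z=p^{-1}(0)$. Then there is a compact polynomially convex set $E'\subseteq B$, whose interior relative to $B$ contains $E\cup(Z\cap B)$, such that $\rho$ extends to a continuous map $E'\to S$.
\end{lemma}

\begin{proof}
We first extend $\rho$ to $F=E\cup(Z\cap B)$. Extend it to an open set $U\supseteq E$, and let $\psi$ be as in Lemma~\ref{lm:psi}. The set $Z$, if not empty, is a closed complex submanifold of $\C^d$ of dimension $d-1$. By Sard's theorem, $\psi'=\psi+\ell$ restricts to a Morse function on $Z$ for almost every real linear functional $\ell$. Since $\psi\ge\eta|z|^2$, we can take $\ell$ so small that $|\ell|\le(1+\psi)/10$ everywhere. Then $\psi'$ is proper, bounded below and strictly plurisubharmonic, and
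\[
E\subseteq\{\psi'<2\},\qquad \{\psi'\le3\}\subseteq U .
\]
Write $Z_c=Z\cap\{\psi'\le c\}$, which is compact. Choose regular values $c<c'$ of $\psi'|_Z$ such that $2<c<3$ and $Z\cap B\subseteq Z_{c'}$. Note that $Z\cap E\subseteq Z_c\subseteq U$.

At a critical point of $\psi'|_Z$, strict plurisubharmonicity says that the real Hessian has positive trace on every complex line in the tangent space of $Z$. A real subspace $V$ on which the Hessian is negative definite must then satisfy $V\cap iV=0$, so $\dim_\R V\le d-1$. Thus all critical points have index at most $d-1$. By Morse theory, \cite[\S3]{Mil}, one gets from $Z_c$ to $Z_{c'}$ in finitely many steps, in each of which the larger sublevel set retracts onto the smaller one with finitely many cells of dimension at most $d-1$ attached. A map from the boundary of such a cell into the $(d-1)$-sphere $S$ extends over the cell. Hence $\rho|_{Z_c}$ extends to a continuous map $Z_{c'}\to S$. This map agrees with $\rho$ on $Z\cap E$, and together they define the desired extension to $F$.

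Next, $F$ is polynomially convex. As $B$ is polynomially convex, we need only separate points $w\in B\setminus F$ from $F$. For such a point $p(w)\ne0$, and there is a polynomial $q$ with $q(w)=1>\max_E|q|$. The polynomials $pq^k$ vanish on $Z$, tend to zero uniformly on $E$ as $k\to\infty$, and take the value $p(w)$ at $w$. So $pq^k$ separates $w$ from $F$ when $k$ is large.

Finally, extend $\rho$ from $F$ to an open set $U_1\supseteq F$, and let $\psi_1$ be the function given by Lemma~\ref{lm:psi} for $F$ and $U_1$. Then $E'=B\cap\{\psi_1\le1\}$ has the stated properties.
\end{proof}

\noindent For a compact set $M\subseteq\C^d$, let $R(M)$ be the closure in $C(M)$ of the functions $p/q$, where $p$ and $q$ are polynomials and $q$ has no zero in $M$. This is a separable \emph{uniform algebra} on $M$, that is, a closed subalgebra of $C(M)$ which contains the constants and separates points.

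\begin{proposition}\label{prop:M}
There is a non-empty compact set $M_d\subseteq B\setminus S$ such that $\tsr(R(M_d))=1$ and $S$ is a retract of $B\setminus M_d$.
\end{proposition}

\begin{proof}
By Sard's theorem, one can add an arbitrarily small constant to any polynomial so that $0$ becomes a regular value. There is therefore a sequence $p_1,p_2,\dots$ of polynomials, each having $0$ as a regular value, which is dense among all polynomials in the supremum norm on $B$.

Put $E_0=S$, and let $\rho_0$ be the identity map of $S$. Lemma~\ref{lm:step} gives, inductively, compact polynomially convex sets $E_j\subseteq B$ and continuous maps $\rho_j\colon E_j\to S$ such that $\rho_j$ extends $\rho_{j-1}$, and such that the interior of $E_j$ relative to $B$ contains $E_{j-1}$ and $p_j^{-1}(0)\cap B$. The union $V$ of the sets $E_j$ is also the union of their relative interiors. Hence $V$ is open in $B$, and the maps $\rho_j$ define a continuous retraction $\rho\colon V\to S$. Set $M_d=B\setminus V$. This set is not empty, because $S$ is not a retract of $B$.

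None of the $p_j$ vanishes anywhere on $M_d$. If $q$ is a polynomial without zeros in $M_d$, then $p_j/q$ is therefore invertible in $R(M_d)$, with inverse $q/p_j$. These functions are dense in $R(M_d)$.
\end{proof}

\noindent We shall show that the $d$-tuple $(z_1-x_1,\dots,z_d-x_d)$, where $x$ runs over $D$, is not in the closure of $\Lg_d(C(D,R(M_d)))$. To treat other parameter spaces than $D$ we need two classical theorems from dimension theory, for which we refer to \cite{Dow} and \cite{Nag}. Let $X$ be a compact space with $\dim X=d$. Alexandroff's theorem says that some continuous map from a closed subset of $X$ into $S$ fails to extend over $X$. Hopf's extension theorem says that, for a map of pairs $\varphi\colon(X,X_0)\to(D,S)$ with $X_0$ closed, the restriction $\varphi|_{X_0}$ extends to a map $X\to S$ if and only if $\varphi^*\colon H^d(D,S)\to H^d(X,X_0)$ is zero. Here $H^*$ is \v Cech cohomology with integer coefficients.

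\begin{lemma}\label{lm:essential}
Let $X$ be a compact space with $\dim X=d$. Then there are a closed set $X_0\subseteq X$ and a map of pairs $\varphi\colon(X,X_0)\to(D,S)$ with the following property. If
\[
Y=(\partial B\times X)\cup(B\times X_0),
\]
then the map $Y\to(\C^d\times\R^d)\setminus\{0\}$ given by $(z,x)\mapsto(z,\varphi(x))$ has no continuous extension to $B\times X$ without zeros.
\end{lemma}

\begin{proof}
Take a map $X_0\to S$ which does not extend over $X$, and extend it by Tietze's theorem to $\varphi\colon X\to D$. Then $\varphi^*\ne0$ on $H^d(D,S)$ by Hopf's theorem. The cross product with a generator of $H^{2d}(B,\partial B)$ gives isomorphisms
\[
H^d(D,S)\cong H^{3d}\big(B\times D,\partial(B\times D)\big),\qquad H^d(X,X_0)\cong H^{3d}(B\times X,Y),
\]
which carry $\varphi^*$ to $(\mathrm{id}\times\varphi)^*$. So the latter map is non-zero. An extension without zeros could be projected radially onto $\partial(B\times D)$. Since $B\times D$ is convex, $\mathrm{id}\times\varphi$ would then be homotopic, relative to $Y$, to a map into $\partial(B\times D)$, and it would induce the zero map.
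\end{proof}

\noindent For $X=D$ one can let $\varphi$ be the identity, and the lemma is then just the fact that a ball does not retract onto its boundary. This case is all that is needed to disprove \eqref{eq:square}.

\begin{proposition}\label{prop:lower}
If $X$ is a compact space with $\dim X=d$, then $\tsr\big(C(X,R(M_d))\big)\ge d+1$.
\end{proposition}

\begin{proof}
Write $M=M_d$, and let $\rho\colon B\setminus M\to S$ be a retraction. By compactness of $S$ there is $0<\ep<1$ such that
\begin{equation}\label{eq:near}
z\in B\setminus M\quad\text{and}\quad\langle\rho(z),y\rangle>0\qquad\text{whenever } y\in S \text{ and } |z-y|\le\ep .
\end{equation}
Let $X_0$, $\varphi$ and $Y$ be as in Lemma~\ref{lm:essential}. Regard the elements of $C(X,R(M))^d$ as continuous maps $M\times X\to\C^d$, and consider the element $f(z,x)=z-\varphi(x)$. Suppose that $f$ lies in the closure of $\Lg_d(C(X,R(M)))$. Then there is a continuous map $h\colon M\times X\to\C^d$ with $|h|\le\ep$ such that $f+h$ has no zero. Extend $h$ continuously to $B\times X$ with the same bound, and put
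\[
u(z,x)=z-\varphi(x)+h(z,x),\qquad (z,x)\in B\times X .
\]
The zero set of $u$ is compact and disjoint from $M\times X$. Hence there is $\delta>0$ such that $\dist(z,M)\ge\delta$ whenever $u(z,x)=0$. Define a continuous map $r\colon B\to\R^d$ by
\[
r(z)=2\delta^{-1}\dist(z,M)\,\rho(z)\quad\text{for } z\notin M,\qquad r(z)=0\quad\text{for } z\in M .
\]
At a zero of $u$ we have $|r(z)|\ge2>|\varphi(x)|$. Thus the map
\[
\Phi(z,x)=\big(u(z,x),\,\varphi(x)+r(z)\big)\in\C^d\times\R^d
\]
has no zero in $B\times X$.

Now deform $\Phi|_Y$ to $(z,x)\mapsto(z,\varphi(x))$, first through the maps
\[
\big(u(z,x),\,\varphi(x)+s\,r(z)\big)
\]
and then through the maps
\[
\big(z+s(h(z,x)-\varphi(x)),\,\varphi(x)\big),
\]
where in both cases $s$ runs from $1$ to $0$. On $\partial B\times X$ the first coordinate never vanishes, because $|z|=2>1+\ep$. Let $(z,x)\in B\times X_0$, so that $\varphi(x)\in S$. The second family clearly has no zero at this point. If the first coordinate of the first family vanishes there, then $|z-\varphi(x)|\le\ep$, and \eqref{eq:near} gives $\langle\varphi(x)+s\,r(z),\varphi(x)\rangle\ge1$. So the entire deformation takes place in $(\C^d\times\R^d)\setminus\{0\}$.

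Since $\Phi|_Y$ extends to $B\times X$ without zeros, Borsuk's homotopy extension theorem shows that $(z,x)\mapsto(z,\varphi(x))$ does so too. This contradicts Lemma~\ref{lm:essential}.
\end{proof}

\noindent If $A$ and $A'$ are uniform algebras on $K$ and $K'$, we write $A\otimes A'$ for the closure of their algebraic tensor product in $C(K\times K')$. Thus $C(X,A)=C(X)\otimes A$ is again a uniform algebra. Part (ii) of the theorem below concerns the counterpart for uniform algebras of \cite[Question~7.3]{Rie}, which asks if the stable rank is subadditive on tensor products of \Cs s.

\begin{theorem}\label{th:main}
For every integer $n\ge1$ there is a separable uniform algebra $A_n$ with $\tsr(A_n)=n$ such that
\[
\tsr\big(C(X,A_n)\big)=n+\dim X
\]
for every compact space $X$. The bound in Proposition~\ref{prop:upper} is therefore optimal for every $X$ and every value of $\tsr(A)$. Moreover:
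\begin{enumerate}
\item[\rm(i)] The inequality \eqref{eq:square} fails for each $A_n$, and it fails for $A=R(M_2)$, where $M_2\subseteq\C^2$. In the latter case $\tsr(A)=1$ and $\tsr(C(I^2,A))=3$.
\item[\rm(ii)] The difference $\tsr(A\otimes A')-\tsr(A)-\tsr(A')$ is not bounded above as $A$ and $A'$ range over the uniform algebras of finite stable rank.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A_1$ consist of the sequences $(f_d)_{d\ge1}$, with $f_d\in R(M_d)$, for which there is $\lambda\in\C$ such that $\|f_d-\lambda\cdot1\|\to0$. This is a separable uniform algebra on the one-point compactification of the disjoint union of the sets $M_d$. Each of its elements can be approximated by a sequence which is eventually equal to a non-zero constant. By Proposition~\ref{prop:M}, the finitely many remaining entries can be made invertible by a small perturbation. Hence $\tsr(A_1)=1$, and $\tsr(C(X,A_1))\le1+\dim X$ by Proposition~\ref{prop:upper}.

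The reverse inequality is trivial when $\dim X=0$. If $1\le\dim X=d<\infty$, it follows from Proposition~\ref{prop:lower}, because $C(X,R(M_d))$ is a quotient of $C(X,A_1)$. If $\dim X=\infty$, then already the quotient $C(X)$ has infinite stable rank.

For $n\ge2$ put $A_n=C(I^{n-1},A_1)$. Then $C(X,A_n)=C(X\times I^{n-1},A_1)$. Multiplying a compact space by an interval raises its dimension by exactly one, \cite{Mor}, so this algebra has stable rank $n+\dim X$. Taking $X$ to be a point we get $\tsr(A_n)=n$.

The first claim of (i) is the case $X=I^2$, and the second follows from Propositions~\ref{prop:upper}, \ref{prop:M} and~\ref{prop:lower} with $d=2$. For (ii), take $A=C(I^d)$ and $A'=A_1$. The difference is then
\[
(d+1)-\big(\lfloor d/2\rfloor+1\big)-1=\lceil d/2\rceil-1 . \qedhere
\]
\end{proof}

\end{document}
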